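\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Maximal surfaces and particles: a short proof]{A short proof of the
existence and uniqueness of maximal surfaces in anti-de Sitter 3-manifolds
with particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Toulisse's theorem that an anti-de Sitter convex
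globally hyperbolic maximal 3-manifold with particles of angles less than $\pi$
contains exactly one maximal surface. Rounding off a particle only adds positive
curvature, and this has the favourable sign in the classical gradient estimate.
The maximal surfaces of the rounded metrics are therefore uniformly space-like,
and no light-like degeneration has to be analysed. We also recall how the
theorem yields minimal Lagrangian diffeomorphisms between hyperbolic cone
surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hyperbolic cone $\HH^2_\theta$ of angle $\theta\in(0,2\pi]$ is the plane
with the metric
\[
h_\theta=d\rho^2+\sinh^2\!\rho\,d\varphi^2,\qquad \rho\geq0,\quad
\varphi\in\R/\theta\mathbb{Z}.
\]
Throughout, $\Sigma$ is a closed oriented surface with marked points
$\fkp=(p_1,\dots,p_n)$, and $\theta_1,\dots,\theta_n$ are angles in $(0,\pi)$.
A \textbf{hyperbolic cone metric} on $\Sigma$ is modelled on $\HH^2_{\theta_i}$
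near $p_i$ and on $\HH^2$ elsewhere. Isotopies fix the marked points.

\medskip
\noindent\textbf{Minimal Lagrangian diffeomorphisms.}
A map between two such surfaces is a \textbf{minimal Lagrangian diffeomorphism}
if it is a bi-Lipschitz homeomorphism fixing $\fkp$ which, outside $\fkp$, is an
area-preserving diffeomorphism with minimal graph. Without cone points, Labourie
\cite{Lab} and Schoen \cite{Sch} found exactly one such map isotopic to the
identity. Toulisse extended their result.

\begin{theo}[{\cite[Theorem 1.3]{Tou}}]\label{min}
Two hyperbolic cone metrics on $\Sigma$ with the same angles $\theta_i<\pi$ are
related by exactly one minimal Lagrangian diffeomorphism isotopic to the
identity.
\end{theo}

\noindent\textbf{AdS geometry.}
Theorem \ref{min} is a corollary of a statement about globally hyperbolic
maximal (GHM) anti-de Sitter (AdS) manifolds. Barbot, B\'eguin and Zeghib
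\cite{BBZ} showed that a smooth one contains a unique maximal surface. Krasnov
and Schlenker \cite{KS} asked whether this survives in the presence of particles,
that is, of cone singularities along time-like lines. The main theorem of
\cite{Tou}, which we reprove here, answers this in the convex case.

\begin{theo}[{\cite[Theorem 1.4]{Tou}}]\label{surf}
An AdS convex GHM $3$-manifold with particles of angles less than $\pi$ contains
exactly one maximal surface.
\end{theo}

The proof in \cite{Tou} smooths the particles, builds barriers from the convex
core, and takes a limit of maximal surfaces which at first is only nowhere
time-like. Most of the work comes afterwards. Light-like segments are excluded
by a study of the link of the surface at a particle, and orthogonality to the
particles comes from the singularity of the Gauss map of a blow-up. A second
route to minimal diffeomorphisms \cite{Tou2} rests on Gell-Redman's harmonic maps
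into cone surfaces \cite{GR} and on the properness of the energy on
Teichm\"uller space; uniqueness is obtained there for different cone angles. The
AdS foliation theorems of \cite{CS,CT} build on Theorems \ref{min} and
\ref{surf}.

We keep the smoothing of \cite{Tou} and add one observation. The curvature of the
smoothed metrics blows up, but it stays bounded \emph{below}, and the gradient
estimate needs nothing more. So the limit is uniformly space-like from the start.
Orthogonality then reduces to the fact that a bounded subharmonic function on
$\mathbb{C}^*$ is constant. The convex core is not needed either, since the
normal flow of one convex surface provides both barriers.

Apart from standard elliptic estimates and causality theory, the proof of
Theorem \ref{surf} quotes two results: Gerhardt's existence theorem for
\emph{smooth} metrics, and the uniqueness of maximal extensions. No statement of
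\cite{Tou} is used. The computation behind the gradient estimate is a form of
those of Bartnik \cite{Bar} and Gerhardt \cite{Ger83,Ger00}. The idea of blowing
up at a particle is taken from \cite{Tou}. Comparing two maximal surfaces along a
longest geodesic is classical \cite{BF}, and is also the method of \cite{Tou}.

\section{AdS convex GHM 3-manifolds with particles}\label{defs}

\subsection{The local model}
Let $\AdS^3_\theta$ be $\R\times\HH^2_\theta$ with the metric
\[
g=-V^2dt^2+h_\theta,\qquad V=\cosh\rho .
\]
We call these coordinates \textbf{static} and the line $\{\rho=0\}$ the
\textbf{axis}. Near the totally geodesic plane $\{t=0\}$ there are also
\textbf{warped} coordinates, in which $g=-d\tau^2+\cos^2\!\tau\,h_\theta$ and
$\tau$ is the signed distance to that plane. For any metric $h$ on a surface,
\begin{equation}\label{hess}
g=-d\tau^2+\cos^2\!\tau\,h\quad\Longrightarrow\quad
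\Hess\tau=\tan\tau\,(g+d\tau^2).
\end{equation}

An \textbf{AdS manifold with particles} is locally modelled on the spaces
$\AdS^3_\theta$, with $\theta=2\pi$ at regular points and $\theta=\theta_i$ along
the $i$-th particle. A compact piece of a particle, or of a regular time-like
geodesic, has a neighbourhood isometric to a neighbourhood of a piece of the
axis.

A \textbf{Cauchy surface} is a closed surface met exactly once by each
inextensible time-like curve. Locally it is the graph $t=u(x)$ of a Lipschitz
function. We say that a surface is \textbf{uniformly space-like} if near each of
its points, singular or not, it is such a graph with $\sup V|\nabla u|<1$.

A space-like surface $S$ through the origin $o$ of $\AdS^3_\theta$ is
\textbf{orthogonal} to the axis if $\tau(y)/d_S(o,y)\to0$ as $y\to o$ in $S$.
Since $d_S(o,y)\le\rho(y)$, orthogonality implies $u=o(\rho)$. Conversely, it
holds as soon as $|\nabla u|\to0$ at the apex.

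\begin{Def}
An AdS manifold with particles $M\cong\Sigma\times\R$ is \textbf{convex globally
hyperbolic} if it has a future-convex space-like Cauchy surface orthogonal to the
particles. This surface need not be smooth. $M$ is \textbf{convex GHM} if, in
addition, it does not embed strictly in another such manifold.
\end{Def}

\begin{theo}[{\cite[Proposition 2.6]{BS}}]\label{ext}
A convex globally hyperbolic AdS manifold with particles embeds isometrically in
a convex GHM one, which is unique up to isometry.
\end{theo}

From now on $M$ is convex GHM. In static coordinates, a causal curve is the graph
of a path $x(t)$ which is $1$-Lipschitz for the length metric $V^{-2}h_\theta$.
Its length $\int(V^2-|\dot x|^2)^{1/2}dt$ is upper semicontinuous under uniform
convergence, by concavity. The limit curve arguments of causality theory
\cite[Chapter 6]{HE} are thus unaffected by the particles (see also \cite{BBS}).
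They show that inextensible causal curves leave every compact set in both
directions, and that:
\begin{itemize}
\item[(C1)] among the causal curves from one compact set to another, if there
are any, one has maximal length.
\end{itemize}
We also need:
\begin{itemize}
\item[(C2)] a closed, connected, uniformly space-like surface embedded in $M$ is
a Cauchy surface.
\end{itemize}
Indeed, identify $M$ with $\Sigma\times\R$ by flowing a Cauchy surface along a
time-like vector field equal to $\partial_t$ near the particles. The given
surface is then a finite cover of $\Sigma$ whose sheets are ordered by height, so
it is a graph. Time-like curves cross it only upwards, and inextensible ones run
from one end of $\Sigma\times\R$ to the other.

\subsection{Maximal surfaces}
For a smooth space-like surface, $N$ is the future unit normal, $\I$ the induced
metric, $B=DN$ the shape operator, $\II=\I(B\cdot,\cdot)$, and $\tr B$ the mean
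curvature. Here $D$ is the ambient connection. Future-convex means $B\ge0$. When
$\tr B=0$, we write $\pm k$ for the principal curvatures, with $k\geq0$.

\begin{Def}
A \textbf{maximal surface} in $M$ is a space-like Cauchy surface, smooth outside
the particles and orthogonal to them, which locally maximizes area.
\end{Def}

Such a surface has zero mean curvature. In static coordinates the area of a graph
is $\int W_u$, where $W_u=(1-V^2|\nabla u|^2)^{1/2}$ and all operations refer to
$h_\theta$. So the mean curvature vanishes exactly when
\begin{equation}\label{eq}
\dv\big(V^2\,\nabla u/W_u\big)=0 .
\end{equation}

\section{Existence of a maximal surface}

\begin{prop}\label{existence}
$M$ contains a maximal surface $S$. In static coordinates centred at a singular
point of $S$, it is the graph of a function $u$ such that
\begin{equation}\label{decay}
|\nabla u|+\rho\,|\nabla^2u|\longrightarrow0\qquad\text{as }\rho\to0 .
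\end{equation}
\end{prop}

The proof has four steps.
\begin{enumerate}
\item[\textbf{Step 1}] Find a slab in $M$ bounded by two barriers.
\item[\textbf{Step 2}] Round off the particles and solve the smooth problem.
\item[\textbf{Step 3}] Bound the tilt of the solutions uniformly, and take a
limit.
\item[\textbf{Step 4}] Show that the limit satisfies \eqref{decay} and maximizes
area.
\end{enumerate}

\subsection{First step}
We begin by improving the given convex surface. The first half of the next proof
parallels the flatness of the boundary of the convex core near a particle
\cite[Section 5]{BS}. The second half is the usual smoothing of convex functions,
after Richberg \cite{Ric} and Greene--Wu \cite{GW}.

\begin{lemma}\label{convex}
$M$ has a Cauchy surface $S_1$ which is smooth and space-like with $B>0$ outside
the particles, and which near the $i$-th particle is a level set
$\{\tau=-\alpha_i\}$ of warped coordinates, with $0<\alpha_i<\pi/2$.
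\end{lemma}

\begin{proof}
Let $S_0$ be a future-convex space-like Cauchy surface orthogonal to the
particles.

\emph{Flattening near the particles.} Near a singular point of $S_0$, use the
Klein model. It is an open subset of $C_\theta\times\R$, where $C_\theta$ is the
Euclidean cone, and geodesics are straight lines. There $S_0$ is the graph of a
function $v=o(\rho)$ which is locally convex outside the apex. Convexity along
rays gives $v\ge0$. Fix a small circle centred at the apex. If $v\geq m>0$ on
it, replace $v$ by $\max(v,m/2)$ inside. Otherwise $v(y)=0$ at some point $y$ of
the circle. As $\theta<\pi$, there is a geodesic loop based at $y$ which goes
around the apex inside the circle. By convexity $v$ vanishes on this loop, hence
inside it. In both cases, by (C2), we may assume that $S_0$ is $\{\tau=0\}$ near
each particle. It is then uniformly space-like.

\emph{Smoothing.} For $x$ in the past of $S_0$, let $d(x)$ be the maximal length
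of a causal curve from $x$ to $S_0$. For small $\delta$, the set
$\{0\le d\le\delta\}$ is a thin compact collar on which $d$ is continuous, and
the causal curves from any of its points to $S_0$ stay in one small chart. Near
the particles, $d=-\tau$.

Each point $x$ of $Z=\{d=\delta\}$ has warped coordinates in which
\begin{equation}\label{support}
-\tau\le d\ \text{ near }x,\qquad -\tau(x)=\delta .
\end{equation}
This is clear near the particles. Elsewhere, take a longest geodesic from $x$ to
$S_0$ and a support plane $P$ of $S_0$ at its endpoint. Since $P$ lies locally in
the past of $S_0$, geodesics from points near $x$ to $P$ can be prolonged to
$S_0$. So our geodesic also maximizes the distance from $x$ to $P$, it is
orthogonal to $P$, and we can take $P=\{\tau=0\}$.

By \eqref{hess}, $e^{-\tau}$ has positive definite Hessian where
$-\pi/2<\tau<0$, and its gradient is future time-like. Choose a small
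neighbourhood $U_x$ of $x$ on which \eqref{support} holds, with closure disjoint
from $S_0$, and also from the particles if $x$ is regular. Let $\chi_x$ be a
smooth function equal to $1$ at $x$ and to $-1$ near $\partial U_x$. If $x$ is
singular, take it to depend only on $\tau$ near the axis. For small $\eta_x>0$,
\[
\psi_x=e^{-\tau}-e^{\delta}+\eta_x\chi_x
\]
still has positive definite Hessian and future time-like gradient. It is positive
at $x$, and by \eqref{support} it is negative at the points of the collar near
$\partial U_x$.

Cover $Z$ by finitely many sets $\{\psi_x>0\}$. Let $\kappa$ be a smooth convex
function on $\R$ which vanishes exactly on $(-\infty,0]$. On the collar, set
$G=\sum_x\kappa(\psi_x)$, each term being extended by zero. Then $G$ is smooth,
vanishes on $S_0$ and is positive on $Z$. Where $G>0$, its gradient is future
time-like and its Hessian is positive definite. Near a particle it depends only
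on $\tau$. For $0<c<\min_ZG$, any component of $\{G=c\}$ therefore has the
required form, and it is a Cauchy surface by (C2).
\end{proof}

Identify $S_1$ with $\Sigma$ and let $\I,B$ be its embedding data. Write its
principal curvatures as $\tan\alpha$, where $\alpha$ stays in a compact subset of
$(0,\pi/2)$. The normal flow $\cos t\,x+\sin t\,N$ defines, for small $\eta>0$,
an AdS metric
\[
g=-dt^2+\I\big((\cos t\,E+\sin t\,B)\cdot,(\cos t\,E+\sin t\,B)\cdot\big)
\]
on the slab $\Omega=\Sigma\times(-\eta,\pi/2+\eta)$, where $E$ is the identity.
Over a small disc $D_i$ centred at $p_i$,
\begin{equation}\label{tube}
g=-dt^2+\cos^2(t-\alpha_i)\,h_{\theta_i}.
\end{equation}
The level sets of $t$ have principal curvatures $\tan(\alpha-t)$. So
\emph{the mean curvature is positive on $\{t=0\}$ and negative on
$\{t=\pi/2\}$}.

The slab is convex globally hyperbolic, and a thin slab around $\{t=0\}$ is
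isometric to a neighbourhood of $S_1$ in $M$. Both $M$ and the maximal extension
of $\Omega$ are maximal extensions of this thin slab. By Theorem \ref{ext}, we may
regard $\Omega$ as an open subset of $M$.

\subsection{Second step}
In a conformal coordinate on $D_i$, with $\beta=\theta_i/2\pi<1$,
\[
h_{\theta_i}=\frac{|dz|^2}{\lambda},\qquad
\lambda=\frac{|z|^{2-2\beta}(1-|z|^{2\beta})^2}{4\beta^2}.
\]
For small $\eps>0$, let $\chi$ be a smooth convex function which is constant near
$0$ and is the identity on $[\eps,\infty)$. Then $0\le\chi'\le1$ and
$\chi(\lambda)\ge\lambda$. The metric $h^\eps=|dz|^2/\chi(\lambda)$ is smooth,
and equals $h_{\theta_i}$ outside a disc which shrinks to $p_i$ as $\eps\to0$.
Its curvature $K_\eps$ satisfies
\[
2K_\eps=\chi'\Delta\lambda+\Big(\chi''-\frac{\chi'^2}{\chi}\Big)|\nabla\lambda|^2
\ge\chi'\Big(\Delta\lambda-\frac{|\nabla\lambda|^2}{\lambda}\Big)=-2\chi'\ge-2 .
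\]
Replacing $h_{\theta_i}$ by $h^\eps$ in \eqref{tube} gives a smooth metric
$g_\eps$ on $\Omega$. It has two properties on $\Sigma\times[0,\pi/2]$.

\begin{itemize}
\item[(a)] \emph{Space-like planes have sectional curvature at least $-1$.}
Outside the tubes over the $D_i$ this is clear. In a tube, the plane with
orthonormal basis $X,Y$ has curvature
\[
-1+\frac{K_\eps+1}{\cos^2(t-\alpha_i)}\,\omega(X,Y)^2,
\]
where $\omega$ is the area form of the level sets of $t$.
\item[(b)] \emph{The tensors $A=\Hess t$ and $DA$ are bounded independently of
$\eps$ for the Riemannian metric $g_\eps+2dt^2$.} Outside the tubes nothing
depends on $\eps$. In a tube, $A=\tan(t-\alpha_i)(g_\eps+dt^2)$ by \eqref{hess},
and differentiating expresses $DA$ in terms of $t$, $dt$, $g_\eps$ and $A$.
\end{itemize}

The formula for $A$ also shows that the mean curvature of the level sets of $t$
is unchanged. So we can apply the following special case of a theorem of Gerhardt
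(who uses the opposite normal).

\begin{theo}[{\cite[Section 6]{Ger83}, \cite[Theorem 2.2]{Ger00}}]
Let $-dt^2+h_t$ be a smooth Lorentzian metric near $\Sigma\times[a,b]$. Assume
that the mean curvature is positive on $\{t=a\}$ and negative on $\{t=b\}$. Then
some smooth function $\Sigma\to[a,b]$ has a space-like graph of zero mean
curvature.
\end{theo}

We obtain $u_\eps:\Sigma\to[0,\pi/2]$, whose graph $S_\eps$ has zero mean
curvature for $g_\eps$.

\subsection{Third step}
The \textbf{tilt} of a space-like surface is $\nu=dt(N)\ge1$. For the graph of
$u$ it equals $(1-|du|^2)^{-1/2}$, the norm being taken in the level set of $t$.

\begin{prop}\label{tilt}
The tilt of $S_\eps$ is bounded independently of $\eps$.
\end{prop}

\begin{proof}
Here $\nabla$ and $\Delta$ refer to the induced metric of $S_\eps$, $u$ is the
restriction of $t$, and $C$ denotes constants independent of $\eps$. The ambient
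gradient of $t$ is $\nabla u-\nu N$. Taking its norm and its derivative gives
\[
\nu^2=1+|\nabla u|^2,\qquad \nabla^2u=\nu\,\II+A,\qquad
d\nu=\II(\nabla u,\cdot)+A(N,\cdot)
\]
on $TS_\eps$. Since $\tr B=0$, we have $\Delta u=\tr_{g_\eps}A+A(N,N)$. The
normal and the unit tangent vectors have length at most $\sqrt2\,\nu$ for
$g_\eps+2dt^2$. Hence (b) gives
\begin{align*}
|\Delta u|&\le C\nu^2, & |\nabla\Delta u|&\le C(k\nu^2+\nu^3),\\
|\nabla\nu|&\le k|\nabla u|+C\nu^2, & |\nabla^2u|^2&\ge2k^2\nu^2-Ck\nu^3 .
\end{align*}
By (a) and the Gauss equation, the curvature $K$ of $S_\eps$ is at least $k^2-1$.
This is the only place where the curvature of $g_\eps$ enters. Bochner's formula
now yields
\begin{align*}
\tfrac12\Delta\nu^2
&=|\nabla^2u|^2+K|\nabla u|^2+\langle\nabla u,\nabla\Delta u\rangle\\
&\ge2k^2\nu^2+k^2|\nabla u|^2-C(k\nu^3+\nu^4).
\end{align*}
As $\nu^2\Delta\log\nu=\frac12\Delta\nu^2-2|\nabla\nu|^2$ and
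$|\nabla u|\le\nu$, we get
\[
\Delta\log\nu\ge k^2-C(k\nu+\nu^2)\ge\tfrac12k^2-C\nu^2 .
\]

Let $\Lambda\ge1$, and consider a maximum point of $\log\nu+\Lambda u$. There the
Laplacian is nonpositive, so $k^2\le C\Lambda\nu^2$. The gradient vanishes, so
\[
\Lambda|\nabla u|=|\nabla\log\nu|\le k+C\nu\le C\sqrt\Lambda\,\nu .
\]
Fix $\Lambda$ so large that this forces $|\nabla u|\le\nu/2$. Then $\nu\le2$ at
that point, and $\nu\le2e^{\Lambda\pi/2}$ everywhere.
\end{proof}

On a compact subset of $\Sigma\setminus\fkp$, the functions $u_\eps$ solve the
same quasilinear equation for all small $\eps$. By Proposition \ref{tilt}, their
gradients are bounded and the equation is uniformly elliptic. By the interior
estimates \cite[Chapters 6 and 13]{GT}, a subsequence converges smoothly on
compact subsets of $\Sigma\setminus\fkp$. The tilt bound passes to the limit,
which is therefore Lipschitz and extends to $\fkp$. Its graph $S\subset M$ is
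uniformly space-like, so it is a Cauchy surface by (C2). Outside the particles it
is smooth with zero mean curvature.

\subsection{Fourth step}
Take static coordinates centred at a singular point of $S$. Then $S$ is locally
the graph of a solution $u$ of \eqref{eq} with $u(0)=0$ and
$V|\nabla u|\le\mu<1$.

\begin{lemma}
The function $u$ satisfies \eqref{decay}. In particular, $S$ is orthogonal to the
particles.
\end{lemma}

\begin{proof}
Let $r_j\to0$. By the same interior estimates, a subsequence of the functions
$u(r_j\rho,\varphi)/r_j$ converges smoothly on compact subsets of the punctured
Euclidean cone $C_\theta^*$. It suffices to show that any such limit $v$ is
constant.

We have $|\nabla v|\le\mu$, and the graph of $v$ has zero mean curvature for the
flat metric $-dt^2+d\rho^2+\rho^2d\varphi^2$. The identities in the proof of
Proposition \ref{tilt}, now with $A=0$ and $K=k^2$, give $\Delta\nu=2k^2\nu$ on
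this graph. So $\nu$ is bounded and subharmonic. The graph is bi-Lipschitz to
$C_\theta^*$, which is conformal to $\mathbb{C}^*$. It therefore carries
compactly supported logarithmic cut-off functions $\zeta_j\to1$ with
$\int|\nabla\zeta_j|^2\to0$. Integrating $\zeta_j^2\nu\Delta\nu\ge0$ by parts,
\[
\int\zeta_j^2|\nabla\nu|^2\le4\int\nu^2|\nabla\zeta_j|^2\longrightarrow0 .
\]
Thus $\nu$ is constant and $k=0$. So $v$ is locally affine, and $\nabla v$ is a
parallel vector field on $C_\theta^*$. The holonomy of the cone is a nontrivial
rotation, hence $\nabla v=0$.
\end{proof}

It remains to see that $S$ locally maximizes area. Work in static coordinates
around any point of $S$. Let $v$ be a Lipschitz function with $V|\nabla v|\le1$
such that $v-u$ has compact support. By concavity,
\[
W_v\le W_u-\big\langle V^2\nabla u/W_u,\nabla(v-u)\big\rangle .
\]
The vector field $V^2\nabla u/W_u$ is bounded, and divergence free outside the
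apex. The boundary term on a circle of radius $r$ around the apex is thus $O(r)$,
and the last term has integral zero. So $\int W_v\le\int W_u$. This proves
Proposition \ref{existence}. \qed

\section{Uniqueness}

We prove a little more than Theorem \ref{surf} requires.

\begin{prop}\label{uniq}
Let $S'$ be a Cauchy surface of $M$ which is orthogonal to the particles, and is
smooth and space-like with zero mean curvature outside them. Then $S'$ is the
surface $S$ of Proposition \ref{existence}.
\end{prop}

\begin{proof}
Suppose $S'\ne S$. Reversing time if necessary, some point of $S'$ lies in the
future of $S$. By (C1), there is a causal curve $\gamma$ from $S$ to $S'$ of
maximal length $L>0$.

\begin{lemma}
Either $\gamma$ avoids the particles or it is contained in one of them.
\end{lemma}

\begin{proof}
It is enough to show that if $q\in\gamma$ is singular, so are the nearby points of
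$\gamma$. Take static coordinates centred at $q$. Freezing $\varphi$ does not
shorten a causal curve. So the arc of $\gamma$ between $q$ and a nearby point $y$
is no longer than the geodesic segment $[q,y]$ in the half-plane
$\varphi=\varphi(y)$. Suppose that $y$ is not on the axis.

If $q$ is an endpoint of $\gamma$, let $q_r$ be the point of $S$ (or $S'$) in that
half-plane with $\rho=r$. By orthogonality $t(q_r)=o(r)$, and the length $\ell_r$
of $[q_r,y]$ satisfies
\begin{align*}
\cos\ell_r&=\cosh r\cosh\rho(y)\cos\big(t(y)-t(q_r)\big)-\sinh r\sinh\rho(y)\\
&=\cos\ell_0-r\sinh\rho(y)+o(r).
\end{align*}
So $\ell_r>\ell_0$ for small $r$, contradicting maximality.

If $q$ is an interior point, take $x\in\gamma$ close to $q$ on the other side.
Then $x$ and $y$ lie in a wedge of angle at most $\theta/2<\pi$ along the axis,
which is isometric to a convex wedge in the smooth AdS space. The path
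$[x,q]\cup[q,y]$ has a corner at $q$. By the reverse triangle inequality the
segment $[x,y]$ is strictly longer, again a contradiction.
\end{proof}

If $\gamma$ avoids the particles, it is a time-like geodesic orthogonal to $S$ and
$S'$. So in both cases $\gamma$ is the segment $0\le t\le L$ of the axis in static
coordinates, possibly with $\theta=2\pi$. Near its endpoints, $S$ and $S'$ are the
graphs of solutions $u$ and $u'$ of \eqref{eq}. The function $u$ satisfies
\eqref{decay}, and $w=u'-u=L+o(\rho)$. Vertical segments from $S$ to $S'$ have
length $w\cosh\rho$, so
\begin{equation}\label{gap}
w\le L/\cosh\rho .
\end{equation}

Expanded, equation \eqref{eq} reads
$a(x,\nabla u)\cdot\nabla^2u+f(x,\nabla u)=0$, where
\[
a(x,p)=h_\theta^{-1}+\frac{V^2\,p\otimes p}{1-V^2|p|^2},\qquad
f(x,p)=\frac{\langle\nabla V,p\rangle}{V}\Big(1+\frac1{1-V^2|p|^2}\Big).
\]
For small $\rho$ and $|p|\le1/2$, these are uniformly Lipschitz in $p$, and
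$a\ge h_\theta^{-1}$.

Fix a small $r>0$, and then $\eps>0$ much smaller. The function $w+\eps\rho$
equals $L$ at the apex and is larger than $L$ just next to it. By \eqref{gap}, it
is smaller than $L$ on $\{\rho=r\}$. So it has a local maximum at a point with
$0<\rho<r$. At that point
\[
\nabla u'=\nabla u-\eps\nabla\rho,\qquad
\nabla^2u'\le\nabla^2u-\eps\nabla^2\rho .
\]
Recall that $\nabla^2\rho\ge0$ and $\Delta\rho=\coth\rho$. Subtracting the
equations for $u'$ and $u$, we obtain
\[
0\le C\eps\big(|\nabla^2u|+1\big)-\eps\coth\rho,
\]
with $C$ independent of $r$ and $\eps$. For small $r$, this contradicts
\eqref{decay}.
\end{proof}

Propositions \ref{existence} and \ref{uniq} together prove Theorem \ref{surf}.

\begin{rem}
The hypothesis $\theta_i<\pi$ was used only to flatten $S_0$ and to quote Theorem
\ref{ext}. The other arguments need only $\theta_i<2\pi$.
\end{rem}

\section{Consequences}

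We now deduce Theorem \ref{min}. This section plays no role in the proof of
Theorem \ref{surf}. The deduction follows \cite[Section 6]{Tou}, and we include it
to check the behaviour at the cone points.

\subsection{Principal curvatures}
By the Codazzi and Gauss equations, a surface of zero mean curvature in $M$ has
$\II=\Re q$ for a holomorphic quadratic differential $q$, and $K_\I=k^2-1$.

\begin{lemma}\label{curv}
The principal curvatures of the maximal surface tend to $0$ at the particles.
\end{lemma}

\begin{proof}
By \eqref{decay}, $\I$ is asymptotic to $h_\theta$ and $k=o(1/\rho)$. So the
singular point has a neighbourhood conformal to a disc, with coordinate $z$, and
$\int|q|=\int k<\infty$. Hence $q$ has at most a simple pole, that is,
$|q|\le C|d\sqrt z|^2$.

Fix $\sigma$ with $2<\sigma<2\pi/\theta$. For small $r$, the annulus
$\{r'<\rho<r\}$ has modulus at least $\frac{\sigma}{2\pi}\log(r/r')$. Gr\"otzsch's
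inequality then gives $|z|\le C\rho^\sigma$. On discs of radius a small multiple
of $\rho$, rescaled to unit size, $\I$ is $C^1$-close to the Euclidean metric. The
gradient estimate for the harmonic function $\sqrt z$ on these discs gives
$|d\sqrt z|_\I\le C\rho^{\sigma/2-1}$. Therefore $k\le C\rho^{\sigma-2}$.
\end{proof}

\subsection{Minimal Lagrangian diffeomorphisms}
Let $J$ be the complex structure of $\I$, and set
$g_\pm=\I\big((E\pm JB)\cdot,(E\pm JB)\cdot\big)$. We use the following results
of \cite[Section 5]{KS} and \cite[Theorem 1.4]{BS}.

\begin{theo}[Krasnov--Schlenker, Bonsante--Schlenker]\label{mess}
\
\begin{itemize}
\item[i.] The left and right metrics define a bijection from isotopy classes of
AdS convex GHM structures with angles $\theta_i$ to pairs of isotopy classes of
hyperbolic cone metrics with these angles.
\item[ii.] If a maximal surface has bounded principal curvatures, then $k<1$, and
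$g_\pm$ represent the left and right metrics.
\item[iii.] Let $\I$ have cone angles $\theta_i$, let $q$ be holomorphic with at
most simple poles at $\fkp$, and assume $K_\I=k^2-1$. Then $(\I,\Re q)$ are the
fundamental forms of a Cauchy surface orthogonal to the particles in an AdS
convex GHM manifold.
\end{itemize}
\end{theo}

We also use a local dictionary \cite{Lab,KS} (see also \cite[Section 2]{CS}).
Write $\Psi^*g_2=g_1(b\cdot,b\cdot)$, with $b$ positive and self-adjoint. Then
$\Psi$ is area-preserving with minimal graph if and only if $\det b=1$ and $b$
satisfies the Codazzi equation. The formulas
\begin{equation}\label{dict}
\I=\tfrac14g_1\big((E+b)\cdot,(E+b)\cdot\big),\qquad JB=(E+b)^{-1}(E-b)
\end{equation}
match such tensors $b$ with the solutions of the Gauss and Codazzi equations
having $\tr B=0$ and $k<1$. Under this correspondence $g_+=g_1$ and
$g_-=\Psi^*g_2$.

\medskip
\noindent\textbf{Existence.} Let $M$ have left and right metrics $g_1,g_2$. By
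Lemma \ref{curv} and Theorem \ref{mess}(ii), its maximal surface has $\sup k<1$,
and $g_+,g_-$ are isotopic to $g_1,g_2$. By the dictionary, the identity from
$g_+$ to $g_-$ is a minimal Lagrangian diffeomorphism.

\medskip
\noindent\textbf{Uniqueness.} Let $\Psi$ be a minimal Lagrangian diffeomorphism
isotopic to the identity, and define $(\I,B)$ by \eqref{dict}. We check the
hypotheses of Theorem \ref{mess}(iii), which are clear if $B\equiv0$.

The metric $\I$ is bi-Lipschitz to $g_1$. So near $p_i$ it reads $e^{2w}|dz|^2$ on
a punctured disc. Since quasiconformal maps are H\"older, the $\I$-area of a
$z$-disc of radius $r$ is $O(r^s)$ for some $s>0$. The logarithmic potential of
$\Delta w=(1-k^2)e^{2w}$ is therefore continuous. As $e^{2w}$ is integrable, the
harmonic remainder is a multiple of $\log|z|$ plus a smooth function. Thus $\I$
has a cone singularity.

Since $k<1$, the differential $q$ is integrable, so it has order $m-2$ with
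$m\ge1$. The bounded function $k=|q|/\I$ is a power of $|z|$ times a positive
continuous function, so it has a limit at $p_i$. If this limit were positive,
$g_1=g_+$ would be asymptotic to a metric with constant coefficients in the flat
coordinates of $q$. Its cone angle would then be $m\pi\ge\pi$, which is excluded.
So $k\to0$, and $\I$ is asymptotic to $g_1$ and has angle $\theta_i$.

By Theorem \ref{mess}, $(\I,B)$ are the data of a Cauchy surface of zero mean
curvature, orthogonal to the particles, in the manifold $M$ above. By Proposition
\ref{uniq}, this determines $(\I,B)$ up to isotopy, and hence the pair
$(g_1,\Psi^*g_2)$ up to a common isotopy. An isometry of a hyperbolic cone surface
which is isotopic to the identity is the identity. So $\Psi$ is unique, and
Theorem \ref{min} is proved. \qed

\end{document}
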